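# A short proof of Cheng's theorem on invariant cylinders near a double resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng proved that, for a generic averaged potential, finitely many uniformly normally hyperbolic cylinders follow a resonant path to within $\sqrt\epsilon^{\,1+d}$ of a double resonance and carry the Aubry sets along it. We give a short proof, including the genericity. It needs no normal form or transition map at the saddle and no gluing of local cylinders.

## 1. The theorem

### Setting

Let $H=h(p)+\epsilon P(p,q)$ be of class $C^6$ on $\mathbb R^3\times\mathbb T^3$, with $h''>0$. Let $p''$ be a double resonance, in coordinates where $h'(p'')=(0,0,\omega_3)$ and $\omega_3\neq0$. One averaging step turns $H$ into $h+\epsilon Q_\epsilon$, where $Q_\epsilon$ is bounded in $C^3$ and $Q_\epsilon(p'',q)=-V(q_1,q_2)+O_{C^2}(\epsilon)$.

As in [C], solve the energy equation for $p_3$ and put
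$$x=(q_1,q_2),\quad \sqrt\epsilon\,y=(p_1-p_1'',p_2-p_2''),\quad t=\sqrt\epsilon\,q_3/\omega_3,\quad G_\epsilon=\omega_3(p_3''-p_3)/\epsilon .$$
By the implicit function theorem, and after a modification outside a fixed neighbourhood of $p''$,
$$G_\epsilon(x,y,t)=k_\epsilon(y)-V(x)+R_\epsilon(x,\sqrt\epsilon\,y,t),\qquad k_\epsilon(y)=\epsilon^{-1}k(\sqrt\epsilon\,y),\tag{1}$$
where:

- $k\in C^3$, $k(0)=0$, $k'(0)=0$, $k''\ge 1/C$, and $k'',k'''$ are bounded.
- $R_\epsilon(x,p,t)$ is $C^2$ and has period $\tau\le C\sqrt\epsilon$ in $t$. Its $C^2$ norm in $(x,p)$ is at most $C$, and $|\partial_x^jR_\epsilon|\le C(|p|+\sqrt\epsilon)$ for $j\le2$.

We use only these properties. Constants $C,N$ may change from line to line and never depend on $\epsilon$.

Fix a primitive class $g\in H_1(\mathbb T^2,\mathbb Z)$. After linear changes of space and time, $k''(0)=\mathrm{Id}$, the torus is $\mathbb R^2$ modulo a lattice, and $g=(1,0)$. Normalize $\min V=0$ and put $G_0=\frac12|y|^2-V$. The normalization $\min\alpha=0$ in [C] differs from ours by $O(\sqrt\epsilon)$.

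An *invariant cylinder* is an embedded $C^1$ manifold $\Pi\cong\mathbb T\times[0,1]\times\mathbb R/\tau\mathbb Z$ in extended phase space which orbits can leave only through its boundary. Its time sections are the cylinders of [C]. It is *normally hyperbolic* if there is an invariant splitting $\mathbb R^4=E^s\oplus E^c\oplus E^u$ along it, with $E^c$ tangent to the time sections, such that the angles are at least $1/C$ and
$$|D\Phi^{t}\zeta^s|\le Ce^{-t/C}\min(1,|D\Phi^{t}\zeta^c|),\qquad |D\Phi^{-t}\zeta^u|\le Ce^{-t/C}\min(1,|D\Phi^{-t}\zeta^c|)\tag{NH}$$
for $t\ge0$ and unit vectors in the three bundles. We regard the angle bound as part of (NH).

Let $\alpha$ be Mather's function of $G_\epsilon$, let $\tilde{\mathcal A}(c)$ be its Aubry sets, and put $\bar\alpha(c_1)=\min_{c_2}\alpha(c_1,c_2)$. The *channel* is
$$\bigcup_{\nu>0}\mathscr L_\beta(\nu g)=\{c:\ \nu g\in\partial\alpha(c)\text{ for some }\nu>0\}.$$
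We have $\nu g\in\partial\alpha(c)$ exactly when $\alpha(c)=\bar\alpha(c_1)$ and $\nu\in\partial\bar\alpha(c_1)$. So the channel is a union of segments $\{c_1\}\times\operatorname{argmin}\alpha(c_1,\cdot)$, which we call *slices*.

**Theorem.** *For $r\ge4$ there is an open dense set $\mathfrak V\subset C^r(\mathbb T^2)$ with the following property. For $V\in\mathfrak V$, a family (1) and $\sigma\in(0,\frac12)$, there are $d,\delta>0$ and $0=E_0<E_1<\dots<E_m<E_{m+1}=\infty$ such that for all small $\epsilon$:*

1. *There are invariant cylinders $\Pi_0,\dots,\Pi_m$ satisfying (NH) with constants independent of $\epsilon$. The cylinder $\Pi_i$ is a graph of size $o(1)$ over a family of closed orbits of $G_0$ of class $g$, one for each energy in*
$$[E_i-\delta,E_{i+1}+\delta]\cap[\epsilon^d,2\epsilon^{2\sigma-1}].\tag{2}$$
2. *Put $E_0^\epsilon=2\epsilon^d$ and $E^\epsilon_{m+1}=\epsilon^{2\sigma-1}$. Every slice with $E_0^\epsilon<\alpha<E^\epsilon_{m+1}$ has positive length. There are $E_i^\epsilon=E_i+O(\sqrt\epsilon)$, $1\le i\le m$, such that for each $c$ in the relative interior of a slice:*
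   - *if $E_i^\epsilon<\alpha(c)<E^\epsilon_{i+1}$, then $\tilde{\mathcal A}(c)\subset\Pi_i$;*
   - *if $\alpha(c)=E_i^\epsilon$ with $1\le i\le m$, then $\tilde{\mathcal A}(c)$ consists of two disjoint nonempty compact invariant pieces, one in $\Pi_{i-1}$ and one in $\Pi_i$.*

This is Theorem 1.1 of [C], in the arXiv numbering. It is stated there for $r\ge5$ and energies up to $D\epsilon^{\sigma-1/2}$. Since $\sigma$ is arbitrary, we also cover the whole region $|p-p''|\le D\epsilon^\sigma$. The wording in [C] needs two corrections, which are built into the statement above.

*Endpoints of slices must be excluded*, as they are in the closing remark of [C]. This is so even for $G_0$. If the Aubry set is one closed orbit, take a subsolution that is strict off it [Ms]. Adding a small closed form of class $\pm dx_2$, supported away from the orbit, shows that $c$ is not an endpoint. The minimizing measures with rotation vector $\nu g$ are the same along a whole slice, so they lie on the cylinders even at endpoints.

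*The switching energies depend on $\epsilon$.* A term $\sqrt\epsilon\,y_1W(x)$ supported near one of two competing orbits changes its action by order $\sqrt\epsilon$ and does not affect the other.

### Earlier proofs and what is new

Cheng's proof estimates transition maps near the saddle in a Birkhoff normal form, glues about $\epsilon^{\sigma-1/2}$ local cylinders, and locates Aubry sets through estimates on energy drift and on $\alpha$. It imports genericity on compact energy intervals from Cheng and Zhou [CZ1]. Kaloshin and Zhang [KZ] obtain related results using Shilnikov's boundary value problem. Marco [Mr] and Cheng and Zhou [CZ2] give other constructions of the cylinders. Those three works also treat cylinders through zero energy, which are not part of this theorem. I know of no shorter earlier proof.

The new contribution is the proof, which has three simplifications.

- **Low energy.** One invariant splitting over the limiting homoclinic orbits gives hyperbolicity. A connectedness argument in loop space then gives uniqueness of the shortest loop, robustly in the potential.
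- **Persistence.** In velocity coordinates, $G_\epsilon$ is a $C^1$-small perturbation of $G_0$ on the whole energy range. One chart per cylinder suffices.
- **Aubry sets.** Robustness lets us lower the potential off the shortest loop without changing that loop. This gives a quantitatively strict subsolution, and one lemma then locates the Aubry sets at all energies.

We also replace the appeal to [CZ1] by a short transversality argument.

Several ideas are borrowed. The generic conditions are essentially those of Mather, [C] and [KZ]. Adding a potential that vanishes on a minimizer is Mañé's device. Splittings along homoclinic loops appear in work of Turaev, Homburg and Sandstede. That the order of the homoclinics is forced is known [KZ]. Isolating blocks in rescaled non-symplectic coordinates come from [B1, BKZ]. Differences of subsolutions serve as Lyapunov functions in [B2].

## 2. Standard facts

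Besides textbook results on ODEs, transversality and closed geodesics, we use the following.

**F1. Weak KAM theory** [F, B3, Ms]. For a time-periodic Tonelli Lagrangian $L$ with Hamiltonian $G$, put $L_c=L-\langle c,\dot x\rangle+\alpha(c)$. A *subsolution* is a periodic Lipschitz function $w(x,t)$ with $\dot w\le L_c$ along every curve. A curve is *calibrated* if equality holds.

There is a *weak KAM solution*: a subsolution with a calibrated backward half-orbit arriving at each point. It satisfies $w_t+G(x,c+w_x,t)=\alpha(c)$ almost everywhere, and can be taken independent of $t$ if $L$ is.

The Aubry set is the union of the complete orbits calibrated by all subsolutions. It is compact and nonempty. The rotation vectors of its invariant probability measures make up $\partial\alpha(c)$.

If $\alpha$ is affine on $[c',c'']$ and $c$ is interior to this segment, then $\tilde{\mathcal A}(c)\subset\tilde{\mathcal A}(c')$. Indeed, a curve calibrated by a convex combination of subsolutions for $c'$ and $c''$ is calibrated by both.

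**F2. Graph property** [F]. Suppose the second derivatives of $L$ in $(x,\dot x)$ are bounded, as they are uniformly in (1). If a calibrated backward half-orbit arrives at $(x,y)$ at time $t$, varying it over one unit of time gives
$$w(x+\xi,t)\le w(x,t)+\langle y-c,\xi\rangle+C|\xi|^2 .$$
Hence $|y-c|\le C$. For complete calibrated orbits the opposite estimate holds too. If such an orbit is at $(x_0,y_0)$ at time $t$, it follows that $|y-y_0|\le C|x-x_0|$.

**F3. Shortest loops** [Ba]. For $U>0$, the geodesics of the metric $2U|dx|^2$ are the zero-energy orbits of $\frac12|y|^2-U$. Periods always refer to this mechanical time. Let $\ell(U)$ be the least length of a loop of class $g$, and call such loops *$U$-minimizers*.

By Hedlund's theorem, $\ell(U)$ is the stable norm of $g$. So there is $c$ with $c_1=\ell(U)$ such that every loop $\gamma$ has length at least $\langle c,[\gamma]\rangle$. For this $c$ the critical value of $\frac12|y|^2-U$ is $0$, and all minimizers are calibrated. By F2, they are simple and pairwise disjoint. They have no conjugate points, so a nondegenerate minimizer is hyperbolic with positive multipliers.

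Now let $U=V$ have a single zero, which is nondegenerate. Minimizers still exist by Arzelà–Ascoli, and $c$ exists as a limit from $U=V+E$. A minimizer through the zero is a finite concatenation of calibrated homoclinic orbits, which we call *arcs*. By F2, arcs are simple, pairwise disjoint, and traversed in one direction only.

**F4. Cone criterion** [HPS]. Suppose a bi-infinite sequence of matrices, bounded together with their inverses, has a splitting satisfying (NH). Then so does every sequence uniformly close to it, with uniform constants. Each new bundle is close to the old one, and is the only invariant bundle near it.

**F5. Isolating blocks** [BKZ, appendix on normally hyperbolic manifolds]. Consider a $C^1$ vector field with bounded derivative on $\mathbb R^j\times\{|n_+|,|n_-|\le\rho\}$. Suppose that $\pm n_\pm\dot n_\pm>0$ where $|n_\pm|=\rho$, that $\pm\partial\dot n_\pm/\partial n_\pm\ge a>0$, and that all other entries of the derivative have size at most $b$. If $b/a$ is below a constant depending only on $j$, the complete orbits in the block form a $C^1$ graph over $\mathbb R^j$ of slope $O(b/a)$.

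## 3. The mechanical system

Write $X$ for the vector field and $\omega$ for the symplectic form. Suppose $V$ vanishes only at $0$ and $V''(0)$ has eigenvalues $0<\lambda_1^2<\lambda_2^2$. This condition is open and dense. The origin is then a saddle, with Lagrangian invariant manifolds $W^u,W^s$. They contain the strong curves $W^{uu},W^{ss}$, made of the orbits that converge at rate $e^{-\lambda_2|t|}$.

Along an arc $\gamma$ of a minimizer, the second variation
$$Q(\xi)=\int_{\mathbb R}|\dot\xi|^2+V''(\gamma)(\xi,\xi)\,dt$$
is nonnegative on $H^1$. Indeed, action is at least length, with equality on $\gamma$. We also use the following remark.

$(*)$ *If a solution $(\xi,\dot\xi)$ of the variational equation is tangent to the energy level, and $\xi=a(t)\dot\gamma$ on an interval, then it is a multiple of $X$.* This holds because its energy variation is $\dot a|\dot\gamma|^2$.

**Lemma 1.** *For a dense set of smooth $V$ as above, the union $K$ of all $V$-minimizers is one of the following:*

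*(i) a nondegenerate closed geodesic missing $0$;*

*(ii) the point $0$ and one or two arcs with linearly independent classes. These arcs lie in neither $W^{uu}$ nor $W^{ss}$, and $TW^u\cap TW^s=\mathbb RX$ along them.*

*Proof.* First we arrange that no simple homoclinic lies in $W^{uu}$. By reversibility, none then lies in $W^{ss}$. We perturb only outside a small disc around $0$, so the local invariant manifolds stay fixed.

Fix a point $z$ on either branch of $W^{uu}_{loc}$. Suppose its orbit is simple and $\Phi^n(z)\in W^s_{loc}$ for some integer $n$. Take a solution $\zeta=(\xi,\dot\xi)$ in $TW^s\setminus\mathbb RX$. A variation $W$ of the potential moves $\Phi^n(z)$ by a vector whose symplectic product with $\zeta(n)$ is $\pm\int_0^n dW(\xi)\,dt$. By $(*)$ and simplicity, this is nonzero for a suitable bump $W$, and then the vector is not tangent to $W^s$. So the bad potentials lie in countably many hypersurfaces, and Baire's theorem applies.

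If some minimizer misses $0$, let $K$ be that loop. Otherwise let $K$ be the image of a minimizer with the fewest distinct arcs. Let these have classes $g_i$, lengths $l_i$ and multiplicities $k_i\ge1$.

Suppose the $g_i$ are dependent. Then $K$ separates the torus, and the boundary of a complementary region gives a nontrivial relation $\sum e_ig_i=0$ with $e_i\in\{0,\pm1\}$. The multiplicities $k_i\pm e_i$ both give loops of class $g$, so $\sum e_il_i=0$. Adding a suitable integer multiple of $(e_i)$ to $(k_i)$ gives a minimizer with fewer arcs, a contradiction.

Finally add a small smooth $W\ge0$ that vanishes exactly on $K\cup\{0\}$ and is flat at $0$. Choose it with positive normal second derivative somewhere on each arc, or on the closed geodesic. All minimizers now lie in $K$. The arcs and their rates of convergence are unchanged. A null vector of the new second variation satisfies $W''(\xi,\xi)=0$, so it is tangent to $K$ on an interval. By $(*)$, this gives nondegeneracy in case (i) and transversality in case (ii). ∎

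**Lemma 2 (low energy).** *Each $V$ from Lemma 1 has a $C^3$-neighbourhood $\mathcal U$ in which every positive $U$ has exactly one minimizer. It is nondegenerate, satisfies (NH) with constants independent of $U$, and has period at most $C(1+|\log\min U|)$.*

*Proof.* Let $U_n\to V$ be positive. Let $\gamma_n$ be any closed $U_n$-geodesics of class $g$ whose lengths tend to $\ell(V)$, for example minimizers. The distance functions converge uniformly. So, parametrized with constant speed, a subsequence of $\gamma_n$ converges uniformly to a $V$-minimizer. In case (i) the implicit function theorem finishes the proof.

In case (ii), let $\tilde K$ consist of the saddle, the arcs and their time reversals, in phase space. Every zero-energy orbit lying over $K$ belongs to $\tilde K$. Hence the orbits $\gamma_n$ eventually lie in any given neighbourhood of $\tilde K$.

*Step 1: a splitting over $\tilde K$.* Along an arc, the coefficients of the variational equation converge exponentially. At each end it therefore has a basis of solutions asymptotic to $e^{\pm\lambda_it}$ times the eigenvectors of the saddle. Let $\zeta^u$ be the solution of order $e^{\lambda_2t}$ at $-\infty$, and $\zeta^s$ the solution of order $e^{-\lambda_2t}$ at $+\infty$.

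By Lemma 1, $TW^u=\operatorname{span}(X,\zeta^u)$ and $TW^s=\operatorname{span}(X,\zeta^s)$ are distinct Lagrangian planes. So the constant $\omega(\zeta^u,\zeta^s)$ is nonzero. This forces $\zeta^u$ to have order $e^{\lambda_2t}$ at $+\infty$ as well. Thus its direction tends to the $\lambda_2$-eigenline at both ends. Likewise the direction of $\zeta^s$ tends to the $(-\lambda_2)$-eigenline.

Put $E^u=\mathbb R\zeta^u$ and $E^s=\mathbb R\zeta^s$, and let $E^c$ be the symplectic complement of their sum. This splitting extends continuously to the saddle, where the rates are $\lambda_2$, $-\lambda_2$ and $\pm\lambda_1$. Orbits in $\tilde K$ spend bounded time outside any neighbourhood of the saddle, so (NH) holds on $\tilde K$. By F4 it holds uniformly along $\gamma_n$, for splittings that converge to this one. The periodic solution $X$ lies in $E^c$.

*Step 2: for large $n$, $\gamma_n$ is a nondegenerate local minimum of length.* Let $(\xi,\dot\xi)$ be a solution spanning $E^u$ along $\gamma_n$. We claim that $\xi$ is nowhere a multiple of $\dot\gamma_n$. Otherwise, take a limit of points where it is.

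If the limit is on an arc $\gamma$, then $\xi^u(t_0)=a\dot\gamma(t_0)$, where $\zeta^u=(\xi^u,\dot\xi^u)$. The field $(\xi^u-a\dot\gamma)\mathbf 1_{t\le t_0}$ is a null vector of $Q\ge0$, so it solves the variational equation. It vanishes for $t>t_0$, hence everywhere. This contradicts the independence of $\zeta^u$ and $X$.

If the limit is the saddle, the direction of $\xi$ tends to the $\lambda_2$-axis of $V''(0)$. On the other hand $X=(\dot\gamma_n,\nabla U_n)\in E^c$. Since $U_n\ge0$ is bounded in $C^2$, we have $|\nabla U_n|\le C\sqrt{U_n}\le C|\dot\gamma_n|$. So the direction of $\dot\gamma_n$ tends to the $\lambda_1$-axis, again a contradiction.

The normal component of $\xi$ is thus a nowhere vanishing Jacobi field $J$, with multiplier greater than $1$. The second variation of length on a periodic normal field $\psi$ equals $\int(\psi'-\psi J'/J)^2$. It is positive for $\psi\ne0$, because $J$ is not periodic.

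*Step 3: uniqueness.* Suppose $\gamma_n\ne\gamma_n'$ are $U_n$-minimizers. Their limits are positive cyclic words in the arcs, and we claim that the words agree. For one arc this is clear.

Two arcs with independent classes cross once, at $0$. So $K$ is a deformation retract of $\mathbb T^2\setminus\{q\}$, for $q\notin K$. The disjoint simple loops $\gamma_n,\gamma'_n$ bound two annuli, one of which misses $q$. The two words are therefore conjugate in the free group $\pi_1(K)$. Being positive, they agree up to rotation.

We may thus parametrize both loops on $[0,1]$, with constant speed, so that they have the same uniform limit. For $s\in[0,1]$, follow $\gamma_n'$ on $[0,s]$ and $\gamma_n$ on $[s,1]$, and close up with two short segments. At $s=0,1$, retract these segments. This gives a path of $H^1$ loops from $\gamma_n$ to $\gamma_n'$ along which $\int_0^12U_n|\dot\gamma|^2\le\ell(V)^2+o(1)$.

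This functional satisfies the Palais–Smale condition. By Step 2, all its critical circles up to that level are nondegenerate local minima. Their basins under the negative gradient flow are disjoint open sets covering the path. Since the path is connected, $\gamma_n=\gamma_n'$.

*Step 4: the period.* Choose a disc $B_{2a}$ around $0$ on which $U''\ge b>0$. There
$$\tfrac{d^2}{dt^2}|\dot x|^2\ge2b|\dot x|^2,\qquad 2\min U\le|\dot x|^2\le C .$$
So each visit to $B_{2a}$ lasts at most $C(1+|\log\min U|)$. The length of the loop bounds both the number of visits that reach $B_a$ and the time spent outside $B_a$. ∎

Put $[V](x_2)=\int_0^1V(x+sg)\,ds$. It is an open dense condition that $[V]$ has a unique minimum point $s_*$ and $[V]''(s_*)>0$.

**Lemma 3 (high energy).** *Under this condition, $E+V$ has a unique minimizer, which is nondegenerate, for all large $E$. The threshold is locally uniform in $V$.*

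*Proof.* For small $T$ write $\dot x=g/T+w$ and $\phi=t/T$. The equations become
$$x'=g+Tw,\qquad w'=T\nabla V(x),\tag{3}$$
which are regular at $T=0$. The time-one map is $\mathrm{id}+TY$, where $Y$ is $C^3$ in $(x,w,T)$ and
$$Y|_{T=0}=(w_1,w_2,0,[V]'(x_2)).$$
On $x_1=0$, the equations $Y_1=Y_2=Y_4=0$ have a unique solution $(x_2,w)$ near $(s_*,0)$, and it is $C^3$ in $T$. Conservation of energy gives $Y_3=0$. So we obtain closed orbits of period $T$.

At $T=0$ the matrix $DY$ has the simple eigenvalues $\pm\sqrt{[V]''(s_*)}$, so these orbits are hyperbolic. With $I=1/T$, their energy satisfies $E=\frac12I^2+O(1)$ and $dE/dI\sim I$.

A minimizer of large energy has bounded Euclidean length, hence small period $T$. Its acceleration is bounded, so $w=O(T)$ and $x=(\phi,s)+O(T^2)$ for some $s$. It also minimizes the action among $T$-periodic loops of class $g$. The straight loop at height $s_*$ has the least possible kinetic action, so comparison gives $[V](s)\le[V](s_*)+O(T^2)$. The minimizer is therefore the orbit just found. ∎

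**Lemma 4 (middle energies).** *On a compact interval of positive energies, the following condition on $V$ is open and dense. For every $E$ there are at most two $(E+V)$-minimizers, they are nondegenerate, and if there are two, their periods differ.*

*Proof.* Openness follows from compactness and the implicit function theorem. For density we work with smooth potentials near a given one. We enlarge the interval slightly, so that the normalization of $\min V$ can be ignored.

Let $s$ be a coordinate on a short transversal to a minimizer $\gamma$. Since there are no conjugate points, there is a unique geodesic loop $\gamma_s$ near $\gamma$ based at $s$, also for nearby $E$ and $V$. Its length $F(s,E,V)$ is smooth. Its derivative with respect to $V$ in the direction $W$ is $\int W(\gamma_s(t))\,dt$. In particular, $F_E$ is the period.

Near $(0,t_0)$, with $t_0>0$ small, the map $(s,t)\mapsto\gamma_s(t)$ is a chart. The loop $\gamma$ crosses it once, and finitely many other given minimizers can be assumed to miss it. Take $W=s^j\chi(t)$ in this chart, with $\int\chi=1$ and a cutoff in $s$. The resulting variation of $F$ is $s^j$. So the 3-jets in $s$ of the functions $F^1,F^2,F^3$ attached to distinct minimizers can be varied independently.

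Parametric transversality now shows that, locally and generically:

- the three equations $F_s=F_{ss}=F_{sss}=0$, which hold at a degenerate minimum, have no solution $(s,E)$;
- the five equations $F^1_s=F^2_s=F^3_s=0$, $F^1=F^2=F^3$ have no solution $(s_1,s_2,s_3,E)$;
- all solutions of $F^1_s=F^2_s=0$, $F^1=F^2$ are regular, which implies $F^1_E\ne F_E^2$.

Countably many such neighbourhoods cover all configurations of a potential, an energy and up to three minimizers. Baire's theorem gives density. ∎

**The set $\mathfrak V$.** We require that $V-\min V$ lie in one of the open sets $\mathcal U$, that $[V]$ have a unique nondegenerate minimum, and that the condition of Lemma 4 hold for all $E>0$. The first two requirements are open and dense. By Lemmas 2 and 3, they imply the third outside a locally uniform compact interval of energies. So $\mathfrak V$ is open and dense.

Fix $V\in\mathfrak V$ and put $\ell_E=\ell(E+V)$. Along a family of closed orbits, the derivative of length with respect to $E$ is the period. So competing lengths cross transversally, and only finitely many energies $E_1<\dots<E_m$ have two minimizers.

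The minimizers for $E\in(E_i,E_{i+1})$ form the $i$-th *branch* of hyperbolic orbits $z_E$. For small $\delta$, it continues to all positive $E\in[E_i-2\delta,E_{i+1}+2\delta]$.

## 4. The cylinders

Parametrize a branch by $I=I(E)$, where $I=E$ at low energy and $I=1/T$ at high energy. Write its orbits as $z(\phi,I)$, with $\phi\in\mathbb R/\mathbb Z$ and $\dot\phi=\nu(I)=1/T$. Let $e^{\pm\lambda(I)t}P^\pm(\nu t,I)$ be the hyperbolic Floquet solutions, and define
$$\Psi(\phi,I,n)=z(\phi,I)+n_+P^+(\phi,I)+n_-P^-(\phi,I).$$

**Lemma 5.** *Each branch satisfies (NH) uniformly, and $\lambda\ge1/C$. The choices above can be made so that, for every $e\in(0,1]$ and with $M=Ce^{-N}$, the map $\Psi$ embeds $\{E\ge e,\ |n|\le1/M\}$, and on this set*
$$|\nu'|,\ |\lambda|,\ |\lambda'|,\ |D\Psi|,\ |D^2\Psi|,\ |(D\Psi)^{-1}|\le M .$$

*Proof.* On compact energy intervals the bounds are clear.

At high energy use (3). The monodromy is $\mathrm{Id}+T\,DY$, and the two nonzero eigenvalues of $DY$ remain simple at $T=0$. So $z-(0,Ig)$, $\lambda$ and $P^\pm$ are $C^2$ in $(\phi,T)$ up to $T=0$. There the frame $\partial_\phi z,\partial_Iz,P^\pm$ becomes the basis $(1,0,0,0)$, $(0,0,1,0)$, $(0,1,0,\pm\lambda)$. Since $\partial_I=-T^2\partial_T$, the bounds are uniform.

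In this frame $D\Phi^t$ is the direct sum of a shear of size $t\nu'$ and $\operatorname{diag}(e^{\lambda t},e^{-\lambda t})$. This gives (NH) away from $E=0$, and Lemma 2 gives it near $E=0$.

At low energy $T\le C|\log E|$. By Gronwall's inequality, the derivatives of the flow up to order three are at most $CE^{-N}$ over one period. Also $|X|\ge\sqrt{2E}$. Choose the base points so that $z'=\partial_Ez(0,E)$ is orthogonal to $X$. If $B$ is the monodromy, then
$$(B-\mathrm{Id})z'+T'X=0,\qquad dG_0(z')=1,\qquad\langle X,z'\rangle=0 .$$
This linear system for $(z',T')$ has a left inverse of norm at most $CE^{-N}$. Indeed, by (NH) the first equation controls the $E^s\oplus E^u$ component of $z'$. The other two control the $E^c$ component, because $dG_0=\pm\omega(X,\cdot)$ and $\omega$ is uniformly nondegenerate on $E^c$. The first equation then controls $T'$.

Differentiating once more gives polynomial bounds on $z''$ and $T''$. The hyperbolic eigenvalues of $B$ are simple and uniformly separated from the others. So they and their unit eigenvectors have polynomially bounded first and second derivatives. Transport by the flow gives the bounds for all $\phi$, and $|P^\pm|\ge E^N/C$. The bound on the inverse frame follows from the angle bound and $|\omega(\partial_\phi z,\partial_Ez)|=T$.

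It remains to prove injectivity. Suppose two points with $|n|\le\varrho$ have the same image. Comparing energies gives $|I-I'|\le M\varrho$. Gronwall's inequality over one period then gives
$$|z(\phi+s,I)-z(\phi'+s,I)|\le M\varrho\quad\text{for all }s .$$
Lift to the plane and average over $s\in[0,1]$. We find that $(\phi-\phi')g$ is within $M\varrho$ of the lattice. As $g$ is primitive, $|\phi-\phi'|\le M\varrho$ modulo $1$. If $\varrho$ is a sufficiently high power of $1/M$, the inverse function theorem shows that the two points coincide. Enlarging $C$ and $N$ finishes the proof. ∎

For $G_\epsilon$ we use the coordinates $(x,v)$ with $v=\nabla k_\epsilon(y)$. This change has uniformly bounded derivative and inverse derivative. The equations of motion are
$$\dot x=v+\sqrt\epsilon\,\partial_pR_\epsilon,\qquad\dot v=k''(\sqrt\epsilon\,y)(\nabla V-\partial_xR_\epsilon).$$
Call this field $X_\epsilon$, and let $X_0=(v,\nabla V)$. By (1), uniformly in $t$,
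$$\|X_\epsilon-X_0\|_{C^1}\le C\epsilon^\sigma\quad\text{on the whole region }|v|\le C\epsilon^{\sigma-1/2}.\tag{4}$$

**Lemma 6.** *For small $d$, part 1 of the Theorem holds. Moreover, let $z_E$ belong to the $i$-th branch, with $E\in[E_i,E_{i+1}]\cap[\frac32\epsilon^d,\frac32\epsilon^{2\sigma-1}]$. Every complete orbit of $G_\epsilon$ that stays within $C^{-1}\min(1,E)^N$ of $z_E$ lies in $\Pi_i$.*

*Proof.* In the chart $\Psi$, the field $X_\epsilon$ is
$$(\dot\phi,\dot I,\dot n_+,\dot n_-)=(\nu,0,\lambda n_+,-\lambda n_-)+\mathcal R,$$
where
$$\mathcal R=(D\Psi)^{-1}\big[X_\epsilon(\Psi)-X_0(z)-DX_0(z)(\Psi-z)\big].$$
The first three derivatives of $X_0$ are bounded. So Lemma 5 and (4) give, with $D$ the spatial derivative,
$$|\mathcal R|\le M(|n|^2+\epsilon^\sigma),\qquad|D\mathcal R|\le M(|n|+\epsilon^\sigma).\tag{5}$$

Take $e=\epsilon^d/2$ and $\rho=\epsilon^{\sigma/2}$. Only finitely many exponents $N$ occur in the argument, and none depends on $d$. Choose $d$ so small that always $M\epsilon^{\sigma/40}\to0$.

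Multiply $\mathcal R$ by a cutoff in $I$ which equals $1$ on (2) and has derivative at most $M$. Extend $\nu$ and $\lambda$ beyond its support, keeping their bounds. On $|n_\pm|=\rho$ we have
$$\pm n_\pm\dot n_\pm\ge\rho^2/C-M\rho^3>0 .$$
Use the variables $(\sqrt\rho\,\phi,\ I,\ \Theta t,\ n)$, with $\Theta=\Theta(\epsilon)$ so large that derivatives in the third variable are negligible. The derivative of the field is then
$$\operatorname{diag}(0,0,0,\lambda,-\lambda)+O(M\sqrt\rho).$$
By F5, the complete orbits in the block form a $C^1$ graph of slope $O(M\sqrt\rho)$. By this description, the graph is periodic in $\phi$ and $t$. Its part over (2) is $\Pi_i$.

In the coordinates $(x,v)$, the cut-off field is $M\rho$-close to $X_0$ in $C^1$, and the unperturbed splitting is $M$-Lipschitz in $(\phi,I)$. So along orbits in the graph, the derivatives of the time-one map are $M\rho$-close to a sequence of matrices that preserves this splitting and satisfies (NH) uniformly. Since $M\rho\to0$, F4 gives (NH) with constants independent of $\epsilon$. The tangent planes of the time sections are invariant and $o(1)$-close to the old centre bundle, so they form the new one.

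For the last assertion, use Lemma 5 with $e=\min(1,E/2)$. The orbit stays in the chart, over (2), with $M\sup|n|$ small. Variation of constants and (5) give
$$\sup|n|\le M(\sup|n|^2+\epsilon^\sigma).$$
Hence $\sup|n|\le2M\epsilon^\sigma<\rho$. The orbit stays in the block, so it lies in the graph. ∎

## 5. The Aubry sets

Let $\Gamma_E$ be the union of the one or two $(E+V)$-minimizers.

**Lemma 7 (a strict subsolution).** *For $E$ in a bounded subset of $(0,\infty)$, there are $\mu_E>0$, a class $c^E$ with $c_1^E=\ell_E$, a $C$-Lipschitz function $u$, and supergradients $\eta(x)-c^E$ of $u$ at each $x$, such that*
$$G_0(x,\eta(x))\le E-\mu_E\operatorname{dist}(x,\Gamma_E)^4,\qquad |\eta(x)-\dot\gamma(t)|\le C|x-\gamma(t)|$$
*for every minimizer $\gamma$ and all $x,t$. For small $E$ one can take $\mu_E=E/C$.*

*Proof.* Let $\chi_j$ be the indicator function of $\{\operatorname{dist}(\cdot,\Gamma_E)\ge2^{-j}\}$, mollified at scale $2^{-j-1}$. The function $W=\sum_{j\ge0}2^{-4j}\chi_j$ vanishes on $\Gamma_E$, and
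$$\|W\|_{C^3}\le C,\qquad W\ge\operatorname{dist}(\cdot,\Gamma_E)^4/C .$$
The curves of $\Gamma_E$ remain geodesics for $U_s=E+V-sW$, with unchanged length.

For small $s$ they are still the minimizers. Indeed, any $U_s$-minimizer is close to one of them, and nondegeneracy forces it to be that one.

For small $E$ and $0\le s\le E/C$, the function $U_s$ is positive and lies in $\mathcal U$. By Lemma 2 and the same argument, the set of such $s$ for which $\Gamma_E$ minimizes is open. It is also closed, so it is the whole interval.

Now apply F3 to $U_s$, taking $s=E/C$ when $E$ is small. Let $u$ be a weak KAM solution, and let $\eta(x)$ be the momentum of a calibrated orbit arriving at $x$. Then $\frac12|\eta|^2=U_s$, and F2 gives the remaining claims. ∎

From now on $L$ is the Lagrangian of $G_\epsilon$.

**Lemma 8 (localization).** *Let $\kappa\ge\sqrt\epsilon(1+|c|)$, $0<\mu\le1$ and $T\ge1$. Let $\Gamma$ consist of one or two closed $C^1$ curves $\gamma$ of class $g$ and period at most $T$. Let $u$ be $C$-Lipschitz, with supergradients $\eta(x)-c$. Suppose that for all $x,s,t$:*

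*(a) $G_\epsilon(x,\eta(x),t)\le E+\kappa-\mu\operatorname{dist}(x,\Gamma)^4$;*

*(b) $L(\gamma(s),\dot\gamma(s),t)-\langle\eta(\gamma(s)),\dot\gamma(s)\rangle+E\le\kappa$.*

*Then $E-\kappa\le\bar\alpha(c_1)\le\alpha(c)\le E+\kappa$, and every orbit in $\tilde{\mathcal A}(c)$ satisfies, for all $t$,*
$$\int_t^{t+1}|y-\eta(x)|^2+\operatorname{dist}(x,\Gamma)^4\ \le\ \frac C\mu\Big((\kappa/\mu)^{1/4}+\kappa T\Big).\tag{6}$$

*Proof.* Along any curve, $\dot u=\langle\eta-c,\dot x\rangle$ almost everywhere. Put $y=\partial_{\dot x}L$. Uniform convexity and (a) give
$$L_c-\dot u\ \ge\ \alpha(c)-E-\kappa+\mu\operatorname{dist}(x,\Gamma)^4+|y-\eta|^2/C.\tag{7}$$
Averaging along an Aubry orbit gives $\alpha(c)\le E+\kappa$. For every $c'$ with $c_1'=c_1$, the average of $L_{c'}$ along $\gamma$ is nonnegative. So (b) gives $\alpha(c')\ge E-\kappa$.

Let $w$ be a weak KAM solution for $c$, and put $f=w-u$. By F2, $f$ is $C$-Lipschitz in $x$. Since $|\alpha(c)-k_\epsilon(c)|\le C$, the Hamilton–Jacobi equation gives $|w_t|\le C(1+|c|)$. So $f$ oscillates in $t$ by at most $C\tau(1+|c|)\le C\kappa$.

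Along $\gamma$, (b) gives $\dot f\le2\kappa$. Any point of $\gamma$ is reached from any other within time $T$, so $f$ oscillates on $\gamma\times\mathbb R$ by at most $C\kappa T$.

Let $J$ be the set of values of $f$ on $\{\mu\operatorname{dist}(x,\Gamma)^4\le3\kappa\}\times\mathbb R$. It is a union of at most two compact intervals, of total length
$$|J|\le C\big((\kappa/\mu)^{1/4}+\kappa T\big).$$
Wherever $f\notin J$, (7) gives $L_c-\dot u\ge\kappa$ along every curve.

Choose $\psi\in C^1(\mathbb R)$ with $0\le\psi'\le1$ and $\psi'=0$ exactly on $J$. Then $w-\psi(f)$ is a subsolution, because its derivative along a curve is
$$(1-\psi')\dot w+\psi'\dot u\le L_c .$$
An Aubry orbit is calibrated by both $w$ and $w-\psi(f)$, so $\psi(f)$ is constant along it. But $\dot f=L_c-\dot u\ge\kappa$ along this orbit whenever $f\notin J$. Hence $f$ stays in $J$, and by continuity it varies by at most $|J|$. Integrating (7) gives (6). ∎

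### Proof of part 2

**Step 1: some classes whose Aubry sets lie on the cylinders.** Fix $c_1$ with
$$c_1\ge\ell_{3\epsilon^d/2},\qquad\bar\alpha(c_1)\le\epsilon^{2\sigma-1}.\tag{8}$$
We find an interval of $c_2$ for which Lemma 6 applies to every Aubry orbit. We use that a bounded Lipschitz function $\Delta\ge0$ satisfies $\Delta(t)^5\le C\int_t^{t+1}\Delta^4$.

*Large $c_1$.* Let $c^*$ minimize $k_\epsilon(c_1,\cdot)$. Then $\nabla k_\epsilon(c^*)=\Omega g$, with $\Omega\asymp|c^*|\asymp c_1$. By (8), $\frac12\Omega^2\le(1+o(1))\epsilon^{2\sigma-1}$.

The function $S(x)=\int_0^1s\,(V-[V])(x+sg)\,ds$ solves $\partial_1S=V-[V]$. For $|c_2-c_2^*|\le1/\Omega$, take
$$u=S/\Omega,\quad\gamma(s)=(\Omega s,s_*),\quad E=k_\epsilon(c^*)-[V](s_*),\quad\kappa=C(\Omega^{-1}+\epsilon^\sigma).$$
Taylor's formula and Legendre duality give
$$G_\epsilon(x,c+\nabla u,t)=k_\epsilon(c^*)-[V](x_2)+O(\kappa),$$
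$$L(x,\Omega g,t)=\Omega c_1-k_\epsilon(c^*)+V(x)+O(\kappa).$$
These are (a) and (b), with $\mu=1/C$ and $T=1$.

By (6), Aubry orbits satisfy $|x_2-s_*|+|v-\Omega g|\le C\kappa^{1/20}$. By Lemma 3, they stay within $C\kappa^{1/20}$ of the closed orbit with $I=\Omega$. So they lie in $\Pi_m$ once $c_1$ exceeds a fixed constant and $\epsilon$ is small.

*The remaining $c_1$.* Now $c_1=\ell_E$ with $E$ bounded. For $c$ near $c^E$, use the data of Lemma 7, with $\eta$ shifted by $c-c^E$. They satisfy (a) and (b) with $\kappa=C(\sqrt\epsilon+|c-c^E|)$. In particular,
$$\bar\alpha(\ell_E)=E+O(\sqrt\epsilon).\tag{9}$$
By Lemma 7, the phase-space distance $\Delta$ from an Aubry orbit to the minimizers is at most $C(|y-\eta(x)|+\operatorname{dist}(x,\Gamma_E)+\kappa)$. So (6) bounds $\Delta$.

For $E$ below a small fixed constant, take $|c-c^E|\le\sqrt\epsilon$. We have $\mu=E/C$ and $T\le C/E$, so $\Delta\le CE^{-1}\epsilon^{1/40}$. By the choice of $d$, Lemma 6 gives $\tilde{\mathcal A}(c)\subset\Pi_0$.

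A fixed compact interval of energies remains. For each $E_*$ in it, $\Delta\to0$ as $(c,\epsilon)\to(c^{E_*},0)$. So Lemma 6 applies for all $c$ in a fixed neighbourhood of $c^{E_*}$, and finitely many of these neighbourhoods account for all remaining $c_1$. If $E_i<E_*<E_{i+1}$, we get $\tilde{\mathcal A}(c)\subset\Pi_i$. If $E_*=E_i$, we get
$$\tilde{\mathcal A}(c)=\mathcal A^-\sqcup\mathcal A^+,\qquad\mathcal A^-\subset\Pi_{i-1},\quad\mathcal A^+\subset\Pi_i.\tag{10}$$
These compact invariant sets, possibly empty, are as close as we wish to the two minimizers.

**Step 2: whole slices.** An invariant measure on a cylinder has rotation vector $\nu g$, where $\nu>0$ is the mean of $\dot\phi$. By F1, the intervals found in Step 1 therefore lie in slices. So these slices have positive length.

By the last statement of F1, the inclusions of Step 1 hold throughout the relative interior of each slice. By (9) and convexity of $\bar\alpha$, every slice in the Theorem satisfies (8).

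**Step 3: switching.** It remains to decide which pieces in (10) are nonempty. Let $\nu^-$ and $\nu^+$ be the frequencies of the two minimizers at $E_i$, on branches $i-1$ and $i$. Since $d\ell_E/dE$ is the period and the shorter branch changes at $E_i$, we have $\nu^-<\nu^+$.

Fix $\nu_*$ between them. We may assume that measures on $\mathcal A^-$ have rotation below $\nu_*$, and those on $\mathcal A^+$ have rotation above it.

The inverse of $E\mapsto\ell_E$ has a corner at $\ell_{E_i}$, with slopes $\nu^-$ and $\nu^+$. By (9), the convex function $\bar\alpha(c_1)-\nu_*c_1$ has a minimum at some $\hat c_1=\ell_{E_i}+O(\sqrt\epsilon)$. Put $E_i^\epsilon=\bar\alpha(\hat c_1)=E_i+O(\sqrt\epsilon)$.

For $c_1<\hat c_1$, all subgradients of $\bar\alpha$ are at most $\nu_*$. So $\mathcal A^+$ carries no invariant probability measure, and is empty. Likewise $\mathcal A^-$ is empty for $c_1>\hat c_1$. For $c_1=\hat c_1$, some invariant measure on the Aubry set has rotation vector $\nu_*g$, so both pieces are nonempty.

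Since $\bar\alpha$ is strictly increasing along the channel, this proves the Theorem. ∎

## References

- [Ba] V. Bangert, *Mather sets for twist maps and geodesics on tori*, Dynamics Reported 1 (1988).
- [B1] P. Bernard, *Large normally hyperbolic cylinders in a priori stable Hamiltonian systems*, Ann. Henri Poincaré 11 (2010).
- [B2] P. Bernard, *On the Conley decomposition of Mather sets*, Rev. Mat. Iberoam. 26 (2010).
- [B3] P. Bernard, *The dynamics of pseudographs in convex Hamiltonian systems*, J. Amer. Math. Soc. 21 (2008).
- [BKZ] P. Bernard, V. Kaloshin, K. Zhang, *Arnold diffusion in arbitrary degrees of freedom and normally hyperbolic invariant cylinders*, Acta Math. 217 (2016), 1–79.
- [C] C.-Q. Cheng, *Uniform hyperbolicity of invariant cylinder*, J. Differential Geom. 106 (2017), 1–43; arXiv:1509.03160.
- [CZ1] C.-Q. Cheng, M. Zhou, *Hyperbolicity of minimal periodic orbits*, arXiv:1302.4889.
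- [CZ2] C.-Q. Cheng, M. Zhou, *Normally hyperbolic invariant cylinders passing through multiple resonance*, arXiv:2001.11223.
- [F] A. Fathi, *Weak KAM Theorem in Lagrangian Dynamics*, lecture notes.
- [HPS] M. Hirsch, C. Pugh, M. Shub, *Invariant Manifolds*, Lecture Notes in Math. 583 (1977).
- [KZ] V. Kaloshin, K. Zhang, *Arnold Diffusion for Smooth Systems of Two and a Half Degrees of Freedom*, Ann. of Math. Studies 208 (2020); arXiv:1212.1150.
- [Mr] J.-P. Marco, *Chains of compact cylinders for cusp-generic nearly integrable convex systems on $\mathbb A^3$*, arXiv:1602.02399.
- [Ms] D. Massart, *Subsolutions of time-periodic Hamilton–Jacobi equations*, Ergodic Theory Dynam. Systems 27 (2007); arXiv:math/0604217.
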